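\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Dfn}[Thm]{Definition}

\def\ca{{\mathcal A}}
\def\ce{{\mathcal E}}
\def\ch{{\mathcal H}}
\def\cz{{\mathcal Z}}
\def\br{{\mathbb R}}
\def\bz{{\mathbb Z}}
\def\eps{\varepsilon}
\newcommand{\he}{\widehat{\mathcal E}}
\newcommand{\dg}{d_{\mathrm{geo}}}
\newcommand{\dess}{d_{\mathrm{ess}}}
\newcommand{\Less}{L_{\mathrm{ess}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Spectral triples for nested fractals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guido and Isola showed that a discrete spectral triple on a nested fractal
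determines its Hausdorff dimension and measure, a self-similar energy, and the
geodesic distance. A short proof of the whole result is given. It includes the
convergence of the discrete energies, which the original proof quotes from
Peirone.
\end{abstract}

\subjclass[2020]{Primary 58B34; Secondary 28A80, 31C25}
\keywords{spectral triple, nested fractal, self-similar energy, geodesic distance}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

This note gives a simpler proof of the main result of Guido and Isola
\cite{GI}. That result concerns the spectral triple carried by the edges of a
nested fractal, and has three parts \cite[Theorems 2.3, 3.1, 4.2]{GI}: the
Dixmier trace gives the Hausdorff measure, a residue gives a self-similar
Dirichlet form, and the essential norm of commutators gives the geodesic
distance. They are Theorems \ref{thm:measure}, \ref{thm:energy} and
\ref{thm:distance} below.

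Triples of this kind go back to Connes \cite{Co} for Cantor sets and to
\cite{GI05} for fractals in $\br^N$. On the Sierpinski gasket, other triples
were shown to give the geodesic distance in \cite{CIL,CIS} and the energy in
\cite{CGIS}. For general nested fractals, the proof in \cite{GI} is the only
one known to us.

Section 2 deals with the measure. The Dixmier trace inherits the
self-similarity of the triple, and this identifies it with no need for residues
or characteristic functions of cells. One side statement of
\cite[Theorem 2.3]{GI}, the list of non-real poles of the zeta function, has to
be amended, because some of them may cancel. Subsection \ref{sub:example},
which is not used elsewhere, gives an example.

Section 3 deals with the energy. The difficulty is to show that the rescaled
discrete energies converge when the initial form is not an eigenform. In
\cite{GI} this is taken from Peirone \cite[Theorem 4.11]{Pe04}, who treats a
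larger class of fractals. Here it is proved directly: a certain linear
contraction of a finite dimensional space has no unimodular eigenvalue other
than $1$, so its powers converge. The tools are not new. Such operators on
quadratic forms appear in Kusuoka \cite{Ku}. The invariance of the set where a
ratio of two forms is extremal is used by Sabot \cite[Lemma 5.13]{Sa}. Peirone
combines it with Perron's theorem at a boundary point, see \cite{Pe00} and
\cite[Section 2]{Pe15}, where Lemma \ref{lem:positive} also occurs. Section 3
is thus a short route, by methods close to Peirone's, to the case of his theorem
which is needed.

Section 4 deals with the distance. The proof in \cite{GI} passes through two
families of auxiliary triples, their graph distances, a limit of compatible
discrete paths, and an extension from vertices to arbitrary points. All of this
is replaced by two short lemmas, one for each inequality. The saving comes from
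building the test functions out of $\eps$-chains rather than paths of edges.
That $\eps$-chains approximate the length distance is classical in metric
geometry, see e.g.\ \cite{Zu}; the argument is included.

No result of \cite{GI} or \cite{Pe04} is used. Apart from textbook material, we
quote only the facts (H) and (L) below, which provide the objects that the
statements are about.

\section{Preliminaries}

\subsection{Nested fractals}
Let $w_1,\dots,w_k$ be similarities of $\br^N$ with the same ratio
$\lambda\in(0,1)$, let $p_i$ be the fixed point of $w_i$, and let
$K=\bigcup_i w_i(K)$ be their attractor. The point $p_i$ is \emph{essential} if
$w_j(p_i)=w_{j'}(p_{i'})$ for some $j,j'$ and some $i'\ne i$. The set $V_0$ of
essential fixed points is assumed to have at least two elements, and $E_0$ is
the set of ordered pairs of distinct points of $V_0$.

For a word $\sigma=\sigma_1\cdots\sigma_n$ of length $|\sigma|=n\ge0$ put
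$w_\sigma=w_{\sigma_1}\circ\dots\circ w_{\sigma_n}$. The set $w_\sigma(K)$ is
an \emph{$n$-cell}, with \emph{vertices} $w_\sigma(V_0)$ and \emph{edges}
$w_\sigma(E_0)$. Let $V_n$ be the union of the vertex sets of the $n$-cells, and
$E_n$ the disjoint union of their edge sets. For an edge $e=(e^+,e^-)$ write
$\ell(e)=|e^+-e^-|$ and $\partial f(e)=f(e^+)-f(e^-)$. For $f\in C(K)$, let
$\osc_n(f)$ be the largest oscillation of $f$ on an $n$-cell. It tends to $0$
by uniform continuity.

\begin{Dfn}[\cite{Li}]\label{def:nested}
$K$ is a \emph{nested fractal} if the following hold.
\begin{itemize}
\item[(a)] (Open set condition) The sets $w_i(U)$ are disjoint subsets of $U$,
for some non-empty bounded open set $U$.
\item[(b)] (Connectedness) The graph $(V_1,E_1)$ is connected.
\item[(c)] (Nesting) Cells given by distinct words of equal length have
distinct vertex sets, and meet only at common vertices.
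\item[(d)] (Symmetry) For all $n$, the reflection exchanging two points of
$V_0$ permutes the vertex sets of the $n$-cells, and preserves those having
points strictly on both sides of its mirror.
\end{itemize}
\end{Dfn}

From now on $K$ is a nested fractal. By induction all the graphs $(V_n,E_n)$
are connected, and the sets $V_n$ increase to a dense subset $V$ of $K$. The
following property is well known.

\begin{Lemma}\label{lem:corner}
If $p_i\in w_j(K)$, then $j=i$.
\end{Lemma}
\begin{proof}
If $j\neq i$, then $p_i\in w_i^mw_j(K)$ for all $m\ge0$, so
$p_i\in w_\sigma(K)$ for at least $n$ words of length $n$. The corresponding
sets $w_\sigma(U)$ are disjoint, have volume $\lambda^{nN}\mathrm{vol}(U)$, and
lie within distance $\lambda^n\mathrm{diam}(K\cup U)$ of $p_i$. This is
impossible for large $n$.
\end{proof}

Set $d=\log k/\log(1/\lambda)$. The first quoted fact is Hutchinson's theorem
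\cite{Hu}.
\begin{itemize}
\item[(H)] The $d$-dimensional Hausdorff measure of $K$ is positive and finite.
Its normalization $H_d$ satisfies
$\int f\,dH_d=k^{-1}\sum_i\int f\circ w_i\,dH_d$ for $f\in C(K)$.
\end{itemize}

Whenever energies are involved, functions are real valued. Let $\mathscr D$ be
the set of forms $\ce[u]=\sum_{(p,q)\in E_0}c_{pq}(u(p)-u(q))^2$ on $C(V_0)$
with all $c_{pq}=c_{qp}>0$. Given $\rho>0$ and any quadratic form $Q$ on
$C(V_0)$, write
\[
Q_n[f]=\rho^{-n}\sum_{|\sigma|=n}Q[f\circ w_\sigma],\qquad
Q_\infty[f]=\lim_{n\to\infty}Q_n[f]\quad\text{if the limit exists}.
\]
Restrictions to $V_0$ are understood, and round brackets will denote the
associated bilinear forms. The second quoted fact is Lindstr\o m's existence
theorem \cite{Li}, together with the standard construction of the energy
\cite{Ki}. It fixes $\rho$ and the space $\mathscr F$ of finite energy
functions.
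\begin{itemize}
\item[(L)] There are $\rho\in(0,1)$ and an \emph{eigenform}
$\he\in\mathscr D$, that is, a form such that
$\he[u]=\min\{\he_1[g]:g\in C(V_1),\ g|_{V_0}=u\}$ for all $u$. The sequence
$\he_n[f]$ is non-decreasing, and $\he_\infty$ is a regular Dirichlet form on
$L^2(K,H_d)$ with domain $\mathscr F=\{f\in C(K):\he_\infty[f]<\infty\}$.
\end{itemize}
A Dirichlet form $\mathcal G$ with domain $\mathscr F$ is \emph{self-similar}
if $\mathcal G[f]=\rho^{-1}\sum_i\mathcal G[f\circ w_i]$.

\subsection{The discrete spectral triple}
Let $\ch$ have an orthonormal basis $(\xi_e)$ indexed by the disjoint union of
the $E_n$, $n\ge0$. With $\bar e$ the reverse of $e$, and $f\in C(K)$, set
\[
f\xi_e=f(e^+)\xi_e,\qquad D\xi_e=\ell(e)^{-1}\xi_{\bar e},\qquad
\ca=\{f\in C(K):[D,f]\text{ is bounded}\}.
\]
Then $(\ca,\ch,D)$ is the triple of \cite{GI05,GI}. Since
$[D,f]\xi_e=\ell(e)^{-1}\partial f(e)\,\xi_{\bar e}$, we have
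\begin{equation}\label{eq:diagonal}
|D|\,\xi_e=\frac1{\ell(e)}\,\xi_e,\qquad
|[D,f]|\,\xi_e=\frac{|\partial f(e)|}{\ell(e)}\,\xi_e .
\end{equation}
The \emph{metric dimension} is the abscissa of convergence of
$\cz(s)=\Tr|D|^{-s}$. Recall that a Dixmier trace $\Tr_\omega$ is a positive
linear functional on the ideal $\mathcal L^{1,\infty}$. On a positive operator
with eigenvalues $\mu_1\ge\mu_2\ge\dots$, its value is a generalized limit of
$(\mu_1+\dots+\mu_m)/\log m$ \cite{Co}. As in \cite{GI}, $\Res_{s=a}Z(s)$
means $\lim_{s\to a^+}(s-a)Z(s)$.

\section{The dimension and the measure}

\subsection{The trace formula}

\begin{Thm}\label{thm:measure}
The metric dimension is the Hausdorff dimension $d$, and $\cz$ has the
meromorphic extension
\[
\cz(s)=\frac{\sum_{e\in E_0}\ell(e)^s}{1-k\lambda^s}.
\]
Its poles are simple, and are those points $s_n=d\,(1+2\pi in/\log k)$,
$n\in\bz$, where the numerator is not zero; $s_0=d$ is one of them. For every
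Dixmier trace and every $f\in C(K)$,
\[
\oint f:=\Tr_\omega(f|D|^{-d})
=\frac1{\log k}\sum_{e\in E_0}\ell(e)^d\int_K f\,dH_d .
\]
\end{Thm}
\begin{proof}
Each $e\in E_0$ has $k^n$ copies in $E_n$, of length $\lambda^n\ell(e)$.
Summing a geometric series gives the statements on $\cz$. As $\lambda^d=1/k$,
on the copies of $e$ the operator $|D|^{-d}$ has the eigenvalues
$\ell(e)^dk^{-n}$ with multiplicity $k^n$. The first $m$ of them add up to
$\ell(e)^d\log m/\log k+O(1)$. Hence $|D|^{-d}\in\mathcal L^{1,\infty}$, and
the formula holds for $f=1$.

On the edges whose word begins with $i$, the operator $f|D|^{-d}$ is unitarily
equivalent to $k^{-1}(f\circ w_i)|D|^{-d}$. The finitely many edges of $E_0$ do
not contribute to $\Tr_\omega$. So $\oint f=k^{-1}\sum_i\oint f\circ w_i$, and
by iteration $\oint f=\oint g_n$, where
$g_n=k^{-n}\sum_{|\sigma|=n}f\circ w_\sigma$. By (H), $g_n$ has the same
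integral as $f$, and its oscillation is at most $\osc_n(f)$. Thus
$g_n\to\int f\,dH_d$ uniformly, and $\oint f=\oint1\cdot\int f\,dH_d$.
\end{proof}

\subsection{An example of cancellation}\label{sub:example}
In \cite{GI} all the $s_n$ are listed as poles. The following example shows
that the proviso on the numerator cannot be dropped.

Let $b_1,\dots,b_7$ be the standard basis of $\br^7$, $U$ the open unit
$\ell^1$-ball, and $\Gamma$ the perimeter of the square with vertex set
$P=\{\pm b_1,\pm b_2\}$. Call $\{1,2\},\{3,4\},\{5,6\}$ the \emph{pairs}. For
$i\le6$, let $R_i$ be the permutation of the basis which sends $b_1$ to $b_i$,
$b_2$ to $b_7$, and $b_3,\dots,b_6$, in order, to the vectors indexed by the two
pairs not containing $i$. Consider the four outer and twelve inner maps
\[
x\mapsto\tfrac14(x+3p)\quad(p\in P),\qquad
x\mapsto\tfrac14(R_ix\pm b_i)\quad(1\le i\le6).
\]
They send $U$ to disjoint subsets of $U$, which is (a). The inner cells miss
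$\partial U$, so $K\cap\partial U$ is covered by its own images under the outer
maps, and therefore lies in $\Gamma$. Hence $1$-cells can meet only where the
corresponding images of $\Gamma$ do. This happens only at common vertices: $0$,
shared by all inner cells, and $p/2$ for $p\in P$, shared by an outer and an
inner cell. This gives $V_0=P$, (b), and (c) at level $1$. Higher levels follow
from Lemma \ref{lem:corner}, whose proof uses only (a).

The reflections in (d) belong to the group $G$ of signed permutations
preserving each pair. If $g\in G$ and $w$ is one of the maps, then $gw=w'g'$
for one of the maps $w'$ and some $g'\in G$. So $G$ permutes the vertex sets of
the $n$-cells. After dilation by $4^n$, these have the form
$z+\{\pm b_a,\pm b_c\}$, with distinct centres $z\in\bz^7$. Such a set can
straddle one of the mirrors $x_1=0$, $x_2=0$, $x_1=\pm x_2$ only if $z$ is on
it, and is then preserved. This proves (d).

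For this nested fractal $k=16$, $\lambda=1/4$, $d=2$. The numerator
$8\cdot2^{s/2}+4\cdot2^s$ vanishes at $s_2=2+2\pi i/\log2$, where $2^{s/2}=-2$.

\section{The Dirichlet energy as a residue}

\begin{Thm}\label{thm:energy}
Let $\delta=2-\log\rho/\log\lambda$ and
$\ce[u]=\sum_{e\in E_0}\ell(e)^{\delta-2}|\partial u(e)|^2$. Then $\ce_\infty$
exists on $\mathscr F$ and is a self-similar Dirichlet form. For non-constant
$f\in\mathscr F$, the function $Z_f(s)=\Tr(|[D,f]|^2|D|^{-s})$ has abscissa of
convergence $\delta$, and
\[
\Res_{s=\delta}Z_f(s)=\frac{\ce_\infty[f]}{\log(1/\lambda)} .
\]
\end{Thm}

\subsection{Harmonic extension}
For $u\in C(V_0)$, let $Hu\in C(V_1)$ be the extension which minimizes $\he_1$.
It is unique by connectedness, it is linear in $u$, and
\begin{equation}\label{eq:harmonic}
\he_1(Hu,g)=\he(u,g),\qquad g\in C(V_1).
\end{equation}
Indeed, this holds for $g|_{V_0}=0$ by minimality, and for $g=Hv$ by polarizing
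$\he_1[Hu]=\he[u]$. Define operators on $C(V_0)$ by $A_ju=(Hu)\circ w_j$. They
fix the constants.

\begin{Lemma}\label{lem:positive}
Let $p=p_i\in V_0$. On the functions vanishing at $p$, the operator $A_i$ acts
as a matrix with strictly positive entries.
\end{Lemma}
\begin{proof}
Let $u\ge0$, $u\neq0$, $u(p)=0$, and $h=Hu$. Then $A_iu(p)=0$, and $h\ge0$
because $\he_1[|h|]\le\he_1[h]$. Suppose that $h$ vanishes at $x=w_i(q)$ for
some $q\in V_0\setminus\{p\}$. By Lemma \ref{lem:corner}, $x\notin V_0$, so
\eqref{eq:harmonic} with $g=1_{\{x\}}$ says that $h(x)$ is an average, with
positive weights, of the values at the neighbours of $x$. These values then
vanish, whence $A_iu=0$. Since $p$ lies in the $i$-th cell only,
\eqref{eq:harmonic} with $g=1_{\{p\}}$ gives
$\he(u,1_{\{p\}})=\rho^{-1}\he(A_iu,1_{\{p\}})=0$. But
$\he(u,1_{\{p\}})=-2\sum_{r\ne p}c_{pr}u(r)<0$, where $c_{pr}$ are the
coefficients of $\he$.
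\end{proof}

Consider the finite dimensional space of complex valued quadratic forms on the
real vector space $C(V_0)/\br$, with the norm and the linear operator
\[
\|Q\|=\max_{\he[u]=1}|Q[u]|,\qquad (TQ)[u]=\rho^{-1}\sum_{j=1}^kQ[A_ju].
\]

\begin{Lemma}\label{lem:powers}
The sequence $T^n$ converges.
\end{Lemma}
\begin{proof}
We have $T\he=\he$, hence $\|T\|\le1$. By the Jordan form, it is enough to show
that $TQ=\zeta Q$, with $|\zeta|=1$ and $Q\ne0$, forces $\zeta=1$. Rescale $Q$
so that $|Q|\le\he$ and $Q[u]=\he[u]$ for some non-constant $u$. If
$Q[v]=c\,\he[v]$ with $|c|=1$, then
\[
\sum_jQ[A_jv]=\rho\,\zeta c\,\he[v]=\zeta c\sum_j\he[A_jv].
\]
As $|Q|\le\he$, this implies $Q[A_jv]=\zeta c\,\he[A_jv]$ for each $j$.
Therefore
\[
Q[A_j^nu]=\zeta^n\,\he[A_j^nu]\qquad\text{for all $j$ and $n$}.
\]
Subtracting its minimum, assume $u\ge0$ and $u(p_i)=0$ with $p_i\in V_0$. By
Lemma \ref{lem:positive} and Perron's theorem, $A_i^nu/\|A_i^nu\|_\infty$
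converges to a function $v$ which vanishes only at $p_i$, so is not constant.
Thus $\zeta^n$ converges, to $Q[v]/\he[v]$, and so $\zeta=1$.
\end{proof}

\subsection{The residue formula}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
Choose $C$ with $C^{-1}\he\le\ce\le C\he$, and let $f\in\mathscr F$. Extend
$f|_{V_m}$ to a function $f_m$ on $V$ by applying $H$ in each cell, level after
level; this is consistent by nesting. Thus
$f_m\circ w_\sigma=H(f_m\circ w_\sigma|_{V_0})$ on $V_1$ whenever
$|\sigma|\ge m$. Summing the definition of $T$ and \eqref{eq:harmonic} over the
$n$-cells gives $Q_{n+1}[f_m]=(TQ)_n[f_m]$ and
$\he_{n+1}(f_m,g)=\he_n(f_m,g)$, for $n\ge m$ and all $Q$, $g$. Iterating, and
taking $g=f$ and $g=f_m$, we get
\[
\ce_n[f_m]=(T^{n-m}\ce)_m[f],\qquad
\he_n[f-f_m]=\he_n[f]-\he_m[f]\qquad(n\ge m).
\]
By the first identity and Lemma \ref{lem:powers}, $\ce_n[f_m]$ converges as
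$n\to\infty$. By the second,
\[
\sup_{n\ge m}\big|\ce_n[f]^{1/2}-\ce_n[f_m]^{1/2}\big|^2
\le\sup_{n\ge m}\ce_n[f-f_m]\le C\big(\he_\infty[f]-\he_m[f]\big),
\]
which tends to $0$ as $m\to\infty$. Hence $\ce_n[f]$ converges too.

The limit is a quadratic form with
$C^{-1}\he_\infty\le\ce_\infty\le C\he_\infty$, so it is closed and regular.
It is Markovian because each $\ce_n$ is, and self-similar because
$\ce_{n+1}[f]=\rho^{-1}\sum_i\ce_n[f\circ w_i]$. If $f$ is not constant, it is
not constant on some $V_n$, so $\ce_\infty[f]\ge C^{-1}\he_n[f]>0$.

Finally, $\lambda^{\delta-2}=\rho^{-1}$, so \eqref{eq:diagonal} gives, for real
$\eps$,
\[
Z_f(\delta+\eps)=\sum_{n\ge0}\lambda^{n\eps}\rho^{-n}\sum_{|\sigma|=n}\,
\sum_{e\in E_0}\ell(e)^{\delta-2+\eps}|\partial(f\circ w_\sigma)(e)|^2
=\theta(\eps)\sum_{n\ge0}\lambda^{n\eps}\ce_n[f],
\]
with $\theta(\eps)$ between the least and the largest of the numbers
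$\ell(e)^\eps$, $e\in E_0$. Since $\ce_n[f]$ has a positive finite limit, the
series converges exactly when $\eps>0$. As $\eps\to0^+$, we have
$\theta(\eps)\to1$ and $\eps/(1-\lambda^\eps)\to1/\log(1/\lambda)$, while the
Abel means $(1-\lambda^\eps)\sum_n\lambda^{n\eps}\ce_n[f]$ tend to
$\ce_\infty[f]$. This gives the residue.
\end{proof}

\section{On the geodesic distance}

\begin{Dfn}
For $f\in\ca$, let $\Less(f)$ be the norm of $[D,f]$ modulo compact operators.
For $x,y\in K$ set
\[
\dess(x,y)=\sup\{|f(x)-f(y)|:f\in\ca,\ \Less(f)\le1\}.
\]
Let $\dg(x,y)\in[0,\infty]$ be the infimum of the Euclidean lengths
$\ell(\gamma)$ of the curves $\gamma$ in $K$ from $x$ to $y$. If $\dg$ is
always finite, $K$ is called \emph{finitely arcwise connected}.
\end{Dfn}

\begin{Thm}\label{thm:distance}
On every nested fractal, $\dess=\dg$. In particular, $\dess$ is finite if and
only if $K$ is finitely arcwise connected.
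\end{Thm}

Put $L_n(f)=\max_{e\in E_n}|\partial f(e)|/\ell(e)$. Each $E_n$ is finite, so
\eqref{eq:diagonal} gives
\begin{equation}\label{eq:norms}
\|[D,f]\|=\sup_nL_n(f),\qquad \Less(f)=\limsup_nL_n(f).
\end{equation}
The theorem is the conjunction of the next two lemmas.

\begin{Lemma}
$\dess\le\dg$.
\end{Lemma}
\begin{proof}
Let $f\in\ca$, let $\gamma:[0,1]\to K$ be a rectifiable curve from $x$ to $y$,
and fix $n$. We cut $\gamma$ at its last visits to $n$-cells. Put $t_0=0$. If
$t_{j-1}<1$, one of the finitely many $n$-cells, say $C_j$, contains
$\gamma(t)$ for values $t>t_{j-1}$ arbitrarily close to $t_{j-1}$. Being
closed, it contains $\gamma(t_{j-1})$. Put $t_j=\max\gamma^{-1}(C_j)>t_{j-1}$.
No cell can be chosen twice, so $t_q=1$ for some $q$.

For $0<j<q$, the point $\gamma(t_j)$ lies in $C_j\cap C_{j+1}$, so by nesting
it is a vertex of both. Hence, for $1<j<q$, the points $\gamma(t_{j-1})$ and
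$\gamma(t_j)$ coincide or form an edge of $E_n$. The first and the last step
each join two points of one cell. Therefore
\[
|f(x)-f(y)|\le L_n(f)\,\ell(\gamma)+2\osc_n(f).
\]
Letting $n\to\infty$ gives $|f(x)-f(y)|\le\Less(f)\,\ell(\gamma)$.
\end{proof}

\begin{Lemma}
$\dg\le\dess$.
\end{Lemma}
\begin{proof}
Let $\dess(x,y)<M<\infty$ and $\eps>0$. An \emph{$\eps$-chain} is a polygonal
line in $\br^N$ with vertices in $K$ and sides of length at most $\eps$. With
$\inf\emptyset=\infty$, set
\[
f(z)=\min\big\{M,\ \inf\{\ell(\gamma):\gamma
\text{ is an $\eps$-chain from $x$ to $z$}\}\big\},\qquad z\in K.
\]
Adding one side to a chain shows that $|f(z)-f(z')|\le|z-z'|$ whenever
$|z-z'|\le\eps$. So $f$ is continuous and $L_n(f)\le1$ for large $n$. By
\eqref{eq:norms}, $f\in\ca$ and $\Less(f)\le1$. As $f(x)=0$, we get $f(y)<M$,
so some $\eps$-chain from $x$ to $y$ is shorter than $M$.

Parametrized on $[0,1]$ with constant speed, this chain is $M$-Lipschitz and
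stays within $\eps$ of $K$. By the Arzel\`a--Ascoli theorem, along some sequence
$\eps\to0$ the chains converge uniformly to an $M$-Lipschitz curve in $K$ from
$x$ to $y$. Hence $\dg(x,y)\le M$.
\end{proof}

\begin{Cor}
Suppose that, for all $n$, every edge of $E_n$ is subdivided into edges of
$E_{n+1}$. Then Connes' distance
$\sup\{|f(x)-f(y)|:f\in\ca,\ \|[D,f]\|\le1\}$ also equals $\dg(x,y)$.
\end{Cor}
\begin{proof}
In this case $L_n\le L_{n+1}$, so the two seminorms in \eqref{eq:norms} agree.
\end{proof}

\end{document}
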